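\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{continuation}[theorem]{Continuation}
\newtheorem{concluding}[theorem]{Concluding Remarks}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ded}{\operatorname{ded}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\ini}{\trianglelefteq}
\newcommand{\vare}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$\medskip}

\title{Dedekind cuts and almost disjoint sets at $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
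Let $\ded\kappa$ be the supremum of the numbers of Dedekind cuts of linear
orders of size $\kappa$; equivalently, of the cardinalities of topologies
which are chains and have a base of size $\kappa$. Let $\ad\aleph_1$ be the
supremum of the sizes of almost disjoint families of uncountable subsets of
$\omega_1$. Using large cardinals we prove that, for a suitable value of the
continuum, $\ded\aleph_1\le\ad\aleph_1$ can be any two cardinals between
$2^{\aleph_0}$ and $2^{\aleph_1}$, while $2^{\aleph_1}$ is as large as we
wish (Conclusion~\ref{final}). So the two numbers are not determined by the
continuum function or by each other, and there is no restriction on their
cofinalities. The work is done in Theorem~\ref{main}, by a forcing which
compresses a tree of singular size into a Kurepa tree, keeping its branches
apart and creating no tree of size $\aleph_1$ with more branches.
\end{abstract}
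\bigskip
\centerline{*\qquad *\qquad *}
\bigskip

How large can a topology with a small base be, if its open sets form a chain?
By a \emph{cut} of a linear order we mean an initial segment.

\begin{example}\label{chain}
The cuts of an infinite linear order $I$ form a topology which is a chain and
has a base of size $|I|$. Conversely, if a topology $T$ is a chain and $B$ is
a base, then $U\mapsto\{V\in B:V\subseteq U\}$ embeds $T$ into the cuts of
$(B,\subseteq)$.
\end{example}

Shelah [Sh 454a] proved that if $\lambda$ is strong limit of cofinality
$\aleph_0$ and $\lambda\le\mu<2^\lambda$, then a topology with a base of size
$\mu$ has at most $\mu$ or at least $2^\lambda$ members. He used chains to
show that there is no such gap in general: for $\kappa=\kappa^{<\kappa}$ one
can force an order of size $\kappa$ with an intermediate number of cuts. In
those models another order of size $\kappa$ still has $2^\kappa$ cuts. Our
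subject is the \emph{largest} number of cuts. This is the dense set problem,
which Baumgartner [Ba] studied together with the problem of almost disjoint
sets.

\begin{definition}\label{ded}
\begin{enumerate}
\item $\ded\kappa$ is the supremum of the numbers of cuts of linear orders of
size $\le\kappa$.
\item $\ad\aleph_1$ is the supremum of the sizes of families of uncountable
subsets of $\omega_1$ with pairwise countable intersections. Equivalently, it
is the supremum of the sizes of families of pairwise eventually different
functions from $\omega_1$ to $\omega_1$. (Pass from a function to its graph,
and from a set $A$ to $\alpha\mapsto\min(A\setminus\alpha)$.)
\item A \emph{tree} is a set of sequences of ordinals closed under initial
segments. We write $\lg s$ for the length of $s$, and $u\ini s$ if $u$ is an
initial segment of $s$. For a tree $S$ of limit height $\sigma$, $[S]$ is the
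set of its \emph{branches}, the sequences of length $\sigma$ with all proper
initial segments in $S$.
\end{enumerate}
\end{definition}

The following restrictions are well known (for (4) compare [Sh 410, 4.3]).

\begin{observ}\label{zfc}
\begin{enumerate}
\item For a tree $S$ of limit height, $|[S]|\le\ded|S|$.
\item In a linear order $I$, increasing sequences of length $\tau$ cofinal in
distinct cuts of cofinality $\tau$ are eventually different.
\item $2^{\aleph_0}\le\ded\aleph_1\le2^{\aleph_0}+\ad\aleph_1\le
2^{\aleph_1}$.
\item $2^{\aleph_1}\le\cf([2^{\aleph_0}]^{\aleph_1},\subseteq)\cdot
\ded\aleph_1$. Hence if $2^{\aleph_0}<\ded\aleph_1<2^{\aleph_1}$, there is an
inner model with a measurable cardinal.
\end{enumerate}
\end{observ}

PROOF: (1) Order $S$ lexicographically. A branch determines the cut of the
nodes on it or to its left, and distinct branches determine distinct cuts.
(2) The sequence cofinal in the larger cut eventually leaves the smaller one.
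(3) follows from (1) and (2), as there are at most $2^{\aleph_0}$ cuts of
countable cofinality. (4) The tree ${}^{<\omega_1}2$ has $2^{\aleph_0}$ nodes.
Take a cofinal family of its subtrees of size $\aleph_1$. Every branch is a
branch of one of them, so (1) gives the inequality. If there is no inner model
with a measurable cardinal, the covering lemma [DJ] gives
$\cf([2^{\aleph_0}]^{\aleph_1},\subseteq)\le(2^{\aleph_0})^+$.
\done{zfc}

Remarks: Mitchell [Mi] proved that $\ded\aleph_1<2^{\aleph_1}$ is consistent;
in his model $\ded\aleph_1=2^{\aleph_0}$. Baumgartner [Ba] proved that
$\ad\aleph_1<2^{\aleph_1}$ is consistent. Keisler [Ke] showed that the number
of types of a countable theory over models of size $\kappa$ is given by one of
\[\kappa,\quad\kappa+2^{\aleph_0},\quad\kappa^{\aleph_0},\quad\ded\kappa,\quad
(\ded\kappa)^{\aleph_0},\quad2^\kappa,\]
and asked whether the fourth and fifth can differ. Chernikov, Kaplan and
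Shelah [CKS] showed that they can at $\kappa=\aleph_\omega$; in their model the
fifth and sixth agree, and they asked whether all three can differ. Chernikov
and Shelah [CS] proved that four iterations of $\ded$ reach $2^\kappa$. The
possible numbers of branches of Kurepa trees are studied in [SS] and [PS], but
those results do not bound trees with uncountable levels. We know of no earlier
model of $2^{\aleph_0}<\ded\aleph_1<2^{\aleph_1}$, or of
$\ded\aleph_1<\ad\aleph_1$.

The difficulty is that we must add more branches than reals, and there are two
usual ways to add branches. Adding them independently with finite conditions
adds a real for each of them. Adding $\mu$ of them while keeping CH makes
${}^{<\omega_1}2$ a tree of size $\aleph_1$ with $\mu^{\aleph_1}$ branches. We
shall instead take the branches from the ground model, where they run through
a tree of singular size $\chi$, and force only with the nodes of that tree.

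\begin{theorem}\label{main} {\rm({\bf Main})} Assume
\begin{enumerate}
\item[(a)] $\sigma$ is a measurable cardinal,
\item[(b)] $\chi>\sigma$ is a strong limit cardinal of cofinality $\sigma$,
\item[(c)] $\mu_0,\mu_1$ are cardinals and $\chi\le\mu_0\le\mu_1\le2^\chi$.
\end{enumerate}
\underline{Then} there is a $\sigma^+$-c.c.\ forcing $\PP$ of cardinality
$\chi$ such that in $V^{\PP}$:
\begin{enumerate}
\item $\sigma=\aleph_1$, $2^{\aleph_0}=\chi$, and $2^\kappa=(\chi^\kappa)^V$
for every cardinal $\kappa\ge\aleph_1$; in particular
$2^{\aleph_1}=(2^\chi)^V$.
\item $\ded\kappa=\mu_0$ whenever $\aleph_1\le\kappa<\chi$.
\item $\ad\aleph_1=\mu_1$.
\end{enumerate}
Both suprema are attained, the first by the lexicographic order of a Kurepa
tree.
\end{theorem}

PROOF: The proof ends with \ref{rest}. Note that $\sigma^{<\sigma}=\sigma$,
$\chi^{<\sigma}=\chi$ and $\chi^\sigma=2^\chi$. We begin with the trees. For
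regular $\mu$ the next claim is due to Shelah (see [Sh 454a] and the references
there). We need singular $\mu$ as well, so we prove it.

\begin{claim}\label{exact}
If $\chi\le\mu\le2^\chi$, there is a tree $S$ of height $\sigma$ with
$|S|=\chi$ and $|[S]|=\mu$, in which some $\chi$ branches have pairwise
distinct first values.
\end{claim}

PROOF: It suffices to find, when $\chi<\mu\le2^\chi$ and $\cf\mu>2^\sigma$, a
tree with at most $\chi$ nodes and exactly $\mu$ branches. [Why? Any other
$\mu>\chi$ is the sum of at most $2^\sigma$ successor cardinals above $\chi$.
Put the corresponding trees (none if $\mu=\chi$) and $\chi$ chains of length
$\sigma$ side by side above a new root.]

Let $\langle\chi_j:j<\sigma\rangle$ be an increasing sequence of cardinals
with limit $\chi$, and $S^*=\bigcup_{i<\sigma}\prod_{j<i}\chi_j$. This tree has
$\chi$ nodes and $2^\chi$ branches. Fix an injection $e:S^*\to\chi$ and for
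$b\in[S^*]$ let $g_b(i)=e(b\rest i)$. For unbounded $X\subseteq\sigma$ and
$g:\sigma\to{\rm Ord}$ put
\[W(X,g)=\{c\in[S^*]:g_c(i)<g(i)\mbox{ for all }i\in X\},\]
\[\|g\|_X=\sup\{\|f\|_X+1:f(i)<g(i)\mbox{ for all large }i\in X\}.\]
For bounded $X$ put $\|g\|_X=\infty$. These are the Galvin--Hajnal ranks, and
they satisfy $\|g\|_{X\cup X'}=\min\{\|g\|_X,\|g\|_{X'}\}$ ([GH];
[Je, Ch.~24]).

Among the pairs $(Y,g)$ with $|W(Y,g)|\ge\mu$ choose one with $\|g\|_Y$ least,
and let $W=W(Y,g)$. As $Y$ is unbounded, $W$ is the set of branches of the tree
which it generates. We show that $|W|=\mu$.

The family $J=\{X\subseteq Y:\|g\|_X>\|g\|_Y\}$ is a proper ideal on $Y$
containing the bounded sets. If $b\in W$, $X\subseteq Y$ and $X\notin J$, then
$\|g_b\|_X<\|g\|_X=\|g\|_Y$, so $|W(X,g_b)|<\mu$. Since $\cf\mu>2^\sigma$, the
set
\[F(b)=\bigcup\{W(X,g_b):X\subseteq Y,\ X\notin J\}\]
has size $<\mu$. For distinct $b,c\in W$ the functions $g_b,g_c$ are eventually
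different, so $c\in F(b)$ or $b\in F(c)$. If $|W|>\mu$, take $W'\subseteq W$ of
size $\mu$, and $c\in W$ outside $W'\cup\bigcup_{b\in W'}F(b)$. Then
$W'\subseteq F(c)$, a contradiction.\done{exact}

Fix such trees $S^0,S^1$ for $\mu_0,\mu_1$, having only the empty sequence in
common, and let $S=S^0\cup S^1$. We call $S^0,S^1$ the \emph{parts} of $S$. The
forcing attaches natural numbers to the nodes. On $S^0$ it does so coherently,
which will produce a Kurepa tree. On $S^1$ no coherence is required, and this
will produce only an almost disjoint family.

\begin{definition}\label{forcing}
A \emph{label} is a pair $(s,n)$ with $s\in S$ nonempty and $n<\omega$. A
\emph{promise} is a triple $(u,v,\delta)$ where $u,v\in S$ are incomparable and
$\lg u,\lg v\le\delta<\sigma$. Let $p$ be a set of labels and promises.
\begin{enumerate}
\item Nodes $s,t$ are \emph{linked} by $p$ if they lie in the same part, have
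the same length, and $(s,n),(t,n)\in p$ for some $n$.
\item On $S^1$, $s\approx_pt$ means that $s,t$ are linked by $p$. On $S^0$,
$\approx_p$ is the equivalence relation generated by the pairs
$(s\rest\vare,t\rest\vare)$, where $s,t\in S^0$ are linked by $p$ and
$\vare\le\lg s$. No other nodes are related.
\item A pair $s\approx_pt$ \emph{violates} $(u,v,\delta)$ if $u\ini s$,
$v\ini t$ and $\lg s\ge\delta$. We call $p$ \emph{consistent} if no such pair
violates a promise in $p$.
\item $\PP$ consists of the consistent $p$ which contain finitely many labels,
whose promises involve finitely many ordinals $\delta$, and which contain at
most $|\delta|+\aleph_0$ promises $(u,v,\delta)$ for each $\delta$. Larger sets
are stronger conditions.
\end{enumerate}
For $p\in\PP$ let $A(p)$ be the tree generated by the nodes occurring in $p$,
and let $\hgt(p)$ be the supremum of their lengths and of the ordinals in the
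promises of $p$.
\end{definition}

Thus $|A(p)|<\sigma$, $\hgt(p)<\sigma$ and $|\PP|=\chi$. Subsets of consistent
sets are consistent, and two conditions are compatible exactly when their union
is consistent. On $S^0$ the relation $\approx_p$ is closed under restriction.
Promises of the form $(u,v,\delta)$ with $\delta>\hgt(p)$ are never violated by
$\approx_p$, so we may add up to $|\delta|$ of them to $p$.

A \emph{homomorphism} from a subtree of $S$ into $S$ is a map preserving
lengths, initial segments and parts. It acts on labels and promises in the
obvious way, as long as the two nodes of each promise stay incomparable.

\begin{observ}\label{fold}
\begin{enumerate}
\item Let $\pi$ be a homomorphism defined on a subtree $A$ containing the nodes
of $p$, and sending the promises of $p$ to promises. If $s,t\in A$ and
$s\approx_pt$, then $\pi(s)\approx_{\pi(p)}\pi(t)$. If $\pi(p)$ is consistent,
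so is $p$.
\item If $p,p'\in\PP$ and an isomorphism $\pi:A(p')\to A(p)$ fixes
$A(p)\cap A(p')$ pointwise and sends $p'$ onto $p$, then $p\cup p'\in\PP$.
\item $\PP$ satisfies the $\sigma^+$-c.c.
\end{enumerate}
\end{observ}

PROOF: (1) Linked pairs go to linked pairs, and $\pi$ commutes with
restriction. The two nodes of a violating pair are distinct, so they lie in
$A$, and their images violate the image of the promise. (2) Apply (1) to the
union of $\pi$ and the identity on $A(p)$. (3) As $\sigma^{<\sigma}=\sigma$,
the $\Delta$-system lemma and a count of isomorphism types give two conditions
as in (2) among any $\sigma^+$.\done{fold}

Fix a normal ultrafilter $D$ on $\sigma$; ``almost all'' refers to $D$.

\begin{definition}\label{tame}
Let $\bar p=\langle p_\alpha:\alpha\in X\rangle$ be a sequence of conditions,
$X\in D$. Shrinking $X$, we may and always shall assume:
\begin{enumerate}
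\item[(a)] The labels of $p_\alpha$ are $(s^\alpha_i,n_i)$ for $i<k$. The
numbers $k,n_i$, the part containing $s^\alpha_i$, and the truth values of
``$\lg s^\alpha_i=\lg s^\alpha_j$'' do not depend on $\alpha$.
\item[(b)] For each $i$, either $\lg s^\alpha_i$ is constant and less than
$\min X$, or $\lg s^\alpha_i\ge\alpha$ for all $\alpha$. We call $i$, and its
node and label, \emph{low} in the first case and \emph{high} in the second.
\item[(c)] The set of $\delta<\alpha$ occurring in promises of $p_\alpha$ does
not depend on $\alpha$. The promises with these $\delta$ are \emph{low}.
\end{enumerate}
For high $i$, the \emph{limit} $x_i$ is the union of all $u\in S$ such that
$u\ini s^\alpha_i$ for almost all $\alpha$. We call $\bar p$ \emph{tame} if for
almost all $\alpha$, whenever $i,j$ are high, $\vare\ge\alpha$ and
$s^\alpha_i\rest\vare\approx_{p_\alpha}s^\alpha_j\rest\vare$, the limits
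$x_i,x_j$ are comparable.
\end{definition}

As $D$ is $\sigma$-complete, $x_i\in S\cup[S]$. For $u\in S$, we have
$u\ini x_i$ if and only if $u\ini s^\alpha_i$ for almost all $\alpha$.

The next claim is the main point. It gives both the preservation of $\sigma$
and the upper bounds in the theorem.

\begin{claim}\label{compat}
Let $\bar p$ be tame. Then for almost all $\beta$, every condition
$q\supseteq p_\beta$ is compatible with $p_\alpha$ for almost all $\alpha$. In
particular such a $p_\beta$ forces that $p_\alpha$ is in the generic filter for
unboundedly many $\alpha$.
\end{claim}

PROOF: Shrink $X$ so that the demand in the definition of tameness holds for
all $\alpha\in X$. Shrinking again, we find $\gamma<\min X$, greater than the
lengths of the low nodes and the ordinals of the low promises, such that for
$\alpha\in X$ and high $i,j$:
\begin{enumerate}
\item[$(*)_1$] if $s^\alpha_i\rest\gamma=s^\alpha_j\rest\gamma$ then
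$s^\alpha_i\rest\alpha=s^\alpha_j\rest\alpha$.
\end{enumerate}
[Why? The first place where $s^\alpha_i\rest\alpha$ and $s^\alpha_j\rest\alpha$
differ, if there is one, is a regressive function of $\alpha$.]

Let $A_\alpha$ be the tree generated by the low nodes of $p_\alpha$, the nodes
of its low promises, and the $s^\alpha_i\rest\gamma$ for high $i$. By the bound
on the number of promises, $|A_\alpha|\le|\gamma|+\aleph_0$. Enumerate
$A_\alpha$ without repetitions as $\langle a^\alpha_\zeta:\zeta<|A_\alpha|
\rangle$. As $\sigma$ is inaccessible and $D$ is $\sigma$-complete, we may
assume:
\begin{enumerate}
\item[$(*)_2$] for $\alpha,\beta\in X$ the map $a^\alpha_\zeta\mapsto
a^\beta_\zeta$ is an isomorphism of $A_\alpha$ onto $A_\beta$. It sends
$s^\alpha_i$ to $s^\beta_i$ for low $i$, $s^\alpha_i\rest\gamma$ to
$s^\beta_i\rest\gamma$ for high $i$, and the low promises of $p_\alpha$ onto
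those of $p_\beta$;
\item[$(*)_3$] for each $\zeta$ the function $\alpha\mapsto a^\alpha_\zeta$ is
constant on $X$, or takes each value only on a set outside $D$.
\end{enumerate}
Fix $\beta\in X$ and $q\supseteq p_\beta$. Since $|A(q)|<\sigma$, almost all
$\alpha\in X$ satisfy:
\begin{enumerate}
\item[$(*)_4$] $\alpha>\hgt(q)$, and if $a^\alpha_\zeta\in A(q)$ then
$a^\alpha_\zeta=a^\beta_\zeta$;
\item[$(*)_5$] for $w\in A(q)$ and high $i$, we have $w\ini s^\alpha_i$ if and
only if $w\ini x_i$.
\end{enumerate}
Fix such an $\alpha$. By $(*)_2$ and $(*)_4$, the identity on $A(q)$ and the
map $a^\alpha_\zeta\mapsto a^\beta_\zeta$ together form a homomorphism
$\pi:A(q)\cup A_\alpha\to A(q)$.

Suppose that $s\approx_{q\cup p_\alpha}t$ violates
$(u,v,\delta)\in q\cup p_\alpha$, and let $\vare=\lg s$. If $s,t\in S^0$, we
restrict them and assume $\vare=\delta$. We reach a contradiction in each of
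four cases.
\medskip

\underline{Case 1}: $\vare\ge\alpha$. The labelled nodes of $q$ are shorter
than $\alpha$, so $s\approx_{p_\alpha}t$, and $s=s^\alpha_i\rest\vare$,
$t=s^\alpha_j\rest\vare$ for some high $i,j$. As $p_\alpha$ is consistent, the
promise is in $q$. By $(*)_5$, $u\ini x_i$ and $v\ini x_j$. This contradicts
tameness.
\medskip

\underline{Case 2}: $\vare\le\gamma$. The promise is in $q$ or is a low promise
of $p_\alpha$, so its image under $\pi$ is in $q$. Consider a pair linked by
$q\cup p_\alpha$. Either both labels come from $q$ or from low labels of
$p_\alpha$, or the pair is $s^\alpha_i,s^\alpha_j$ with $i,j$ high. In the
first case $\pi$ sends it to a pair linked by $q$. In the second case
$s^\beta_i,s^\beta_j$ are linked by $q$, and $\pi$ sends
$s^\alpha_i\rest\vare,s^\alpha_j\rest\vare$ to their restrictions. Hence
$\pi(s)\approx_q\pi(t)$, and this pair violates $(\pi(u),\pi(v),\delta)\in q$.
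\medskip

\underline{Case 3}: $\gamma<\vare<\alpha$ and $s,t\in S^1$. No node of length
$\vare$ is labelled in $p_\alpha$, so $s\approx_qt$ and $u,v\in A(q)$. As $q$
is consistent, the promise is a low promise of $p_\alpha$. But $\pi$ fixes $u$
and $v$, so the promise also belongs to $p_\beta\subseteq q$.
\medskip

\underline{Case 4}: $\gamma<\vare<\alpha$ and $s,t\in S^0$. Now $\delta=\vare$,
so the promise is in $q$. On level $\vare$ of $S^0$, the relation
$\approx_{q\cup p_\alpha}$ is generated by $\approx_q$ and
$\approx_{p_\alpha}$. Let $H$ be the set of high $i$ with $s^\alpha_i\in S^0$.
By $(*)_1$ the nodes $s^\alpha_i\rest\vare$ $(i\in H)$ satisfy the same
equalities as the nodes $s^\alpha_i\rest\alpha$. On both levels
$\approx_{p_\alpha}$ is generated by the same linked pairs of high nodes. So by
tameness, for $i,j\in H$,
\[s^\alpha_i\rest\vare\approx_{p_\alpha}s^\alpha_j\rest\vare\quad
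\Longrightarrow\quad x_i,x_j\mbox{ are comparable}.\]
For each $\approx_{p_\alpha}$-class containing a node of this form, choose
$i\in H$ with $s^\alpha_i\rest\vare$ in the class and $x_i$ as long as
possible. Let $\varphi$ send the whole class to $s^\alpha_i\rest\vare$, and let
$\varphi$ fix all other nodes of level $\vare$ of $S^0$. For every node $y$ of
this level we have
\[w\in A(q)\mbox{ and }w\ini y\quad\Longrightarrow\quad w\ini\varphi(y).\]
[Why? If $y=s^\alpha_j\rest\vare$ and $i$ was chosen for its class, then
$w\ini x_j\ini x_i$ by $(*)_5$, so $w\ini s^\alpha_i$ by $(*)_5$ again.]

In particular $\varphi$ fixes the nodes of $A(q)$ on this level. So it
preserves $\approx_q$, and it sends $\approx_{p_\alpha}$-equivalent nodes to
equal nodes. Therefore $\varphi(s)\approx_q\varphi(t)$. Since
$u\ini\varphi(s)$ and $v\ini\varphi(t)$, this contradicts the consistency of
$q$.\done{compat}

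\begin{claim}\label{exist}
Let $p\in\PP$, let $E_\alpha$ $(\alpha<\sigma)$ be dense below $p$, and let
$C^*\supseteq A(p)$ be a subtree of $S$ of size $\sigma$. Then there are a
subtree $C\supseteq C^*$ of size $\sigma$ and a tame sequence $\bar p$ such
that:
\begin{enumerate}
\item[(a)] $p\subseteq p_\alpha\in E_\alpha$ and $A(p_\alpha)\subseteq C$;
\item[(b)] if $u,v\in C$ are incomparable, then $(u,v,\alpha)\in p_\alpha$ for
all large $\alpha$ in the domain of $\bar p$.
\end{enumerate}
\end{claim}

PROOF: As $\sigma^{<\sigma}=\sigma$, we can close $C^*$ to a subtree
$C=\{c_\zeta:\zeta<\sigma\}$ such that every extension of $p$ with nodes in $C$
has, for each $\alpha$, an extension in $E_\alpha$ with nodes in $C$. For
$\alpha>\hgt(p)$ add to $p$ all promises of the form
$(c_\zeta,c_{\zeta'},\alpha)$ with $\zeta,\zeta'<\alpha$, and extend the result
to $p_\alpha\in E_\alpha$ with nodes in $C$. Then (a) and (b) hold.

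Suppose that the limits $x_i,x_j$ are incomparable. Choose incomparable nodes
$u\ini x_i$ and $v\ini x_j$; they lie in $C$. For almost all $\alpha$ we have
$u\ini s^\alpha_i$, $v\ini s^\alpha_j$ and $(u,v,\alpha)\in p_\alpha$. So
$s^\alpha_i\rest\vare\not\approx_{p_\alpha}s^\alpha_j\rest\vare$ for
$\vare\ge\alpha$, and $\bar p$ is tame.\done{exist}

Let $G\subseteq\PP$ be generic. The set $\bigcup G$ is consistent, and we write
$\approx$ for its relation. To any condition we can add $(s,n)$, where $n$ is
not yet used. So every nonempty $s\in S$ is labelled in $\bigcup G$; let $h(s)$
be the least $n$ with $(s,n)\in\bigcup G$.

\begin{claim}\label{arith}
Clause (1) of Theorem~\ref{main} holds.
\end{claim}

PROOF: Suppose that $p$ forces $\dot f:\tau\to\sigma$ to be cofinal, where
$\tau<\sigma$. By \ref{exist} there is a tame sequence of extensions $p_\alpha$
of $p$ such that $p_\alpha$ forces $\dot f(i_\alpha)>\alpha$ for some
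$i_\alpha<\tau$. We may assume that $i_\alpha=i$ is constant. Take $\beta$ as
in \ref{compat}, and $q\supseteq p_\beta$ deciding $\dot f(i)$. Then $q$ is
incompatible with $p_\alpha$ for all large $\alpha$, a contradiction. So
$\sigma$ remains regular.

Let $y_\zeta$ $(\zeta<\chi)$ be branches of $S^1$ with distinct first values,
and let $\alpha<\sigma$. By density, for some $\delta$ all the promises
$(y_\zeta\rest1,y_{\zeta'}\rest1,\delta)$ with $\zeta<\zeta'<\alpha$ are in
$\bigcup G$. Then $\zeta\mapsto h(y_\zeta\rest\delta)$ is an injection of
$\alpha$ into $\omega$. Thus $\sigma=\aleph_1$ in $V[G]$. Larger cardinals are
preserved by \ref{fold}(3).

Given a name for a subset of $\omega$, choose for each $n$ a maximal antichain
$\{a_{n,i}:i<\sigma\}$ (repetitions allowed) deciding whether $n$ belongs to
it. As $\sigma$ remains regular, there is $\beta<\sigma$ such that $G$ meets
$\{a_{n,i}:i<\beta\}$ for every $n$. So every real of $V[G]$ is the value of a
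name given by a subset of $\PP\times\omega$ which lies in $V$ and has size
$<\sigma$. Hence $2^{\aleph_0}\le(\chi^{<\sigma})^V=\chi$.

Next, list the nodes $y_\zeta\rest1$ as $s_{\xi,k}$ $(\xi<\chi,\ k<\omega)$.
Given $p$ and $\xi\ne\eta$, choose $k$ such that no node labelled in $p$
extends $s_{\xi,k}$. We can add $(s_{\xi,k},s_{\eta,k},1)$ to $p$. So the reals
$k\mapsto h(s_{\xi,k})$ are pairwise distinct, and $2^{\aleph_0}=\chi$.

Finally let $\kappa\ge\sigma$. Counting names gives
$2^\kappa\le(\chi^\kappa)^V$, while
$2^\kappa=(2^{\aleph_0})^\kappa\ge(\chi^\kappa)^V$.\done{arith}

\begin{claim}\label{lower}
In $V[G]$ there are $\mu_1$ pairwise eventually different functions from
$\omega_1$ to $\omega$, and a tree of height $\omega_1$ with countable levels
and at least $\mu_0$ branches.
\end{claim}

PROOF: Let $x\ne y$ be branches of $S$ from $V$. By density, $\bigcup G$
contains a promise $(u,v,\delta)$ with $u\ini x$ and $v\ini y$. So
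$x\rest\vare\not\approx y\rest\vare$ for all large $\vare$. Thus the functions
$\alpha\mapsto h(x\rest(\alpha+1))$, for $x\in[S^1]^V$, are eventually
different.

For nonempty $s\in S^0$ let $h^*(s)=\min\{h(t):t\approx s\}$. Two nodes of the
same length have the same value of $h^*$ if and only if they are equivalent. In
particular each level of $S^0$ has countably many classes. For $x\in[S^0]^V$
let $x^*(\alpha)=h^*(x\rest(\alpha+1))$. The sequences $x^*$ are pairwise
distinct. Also $x^*\rest\alpha$ depends only on the class of $x\rest\alpha$,
since $\approx$ is closed under restriction on $S^0$. So the $x^*$ generate the
required tree.\done{lower}

We turn to the upper bounds. The idea is that a tame sequence deciding the
values of a function involves only finitely many branches of $S$. So among too
many functions, two are decided in the same way using the same branches.

\begin{claim}\label{twins}
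Let $\ell\in\{0,1\}$. Suppose that $p$ forces $\dot f_\zeta:\sigma\to\sigma$
for $\zeta<\mu_\ell^+$, and that $C^*\supseteq A(p)$ is a subtree of $S$ of
size $\sigma$. Then there are $\xi\ne\eta$, a function $t:\sigma\to\sigma$, a
set $X\in D$, and for $\zeta\in\{\xi,\eta\}$ a subtree $C_\zeta\supseteq C^*$
and a sequence $\langle r_{\zeta,\alpha}:\alpha\in X\rangle$, such that:
\begin{enumerate}
\item[(a)] $r_{\zeta,\alpha}$ extends $p$, has its nodes in $C_\zeta$, and
forces $\dot f_\zeta(\alpha)=t(\alpha)$;
\item[(b)] if $u,v\in C_\zeta$ are incomparable, then
$(u,v,\alpha)\in r_{\zeta,\alpha}$ for all large $\alpha\in X$;
\item[(c)] some isomorphism $\pi:C_\eta\to C_\xi$ fixes $C_\xi\cap C_\eta$
pointwise and sends $r_{\eta,\alpha}$ onto $r_{\xi,\alpha}$ for every
$\alpha\in X$;
\item[(d)] the sets $d_\alpha=r_{\xi,\alpha}\cup r'_{\eta,\alpha}$ form a tame
sequence of conditions. Here $r'_{\eta,\alpha}=r_{\eta,\alpha}$ if $\ell=1$; if
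$\ell=0$, it is $r_{\eta,\alpha}$ with the high labels on $S^1$ removed.
\end{enumerate}
\end{claim}

PROOF: For each $\zeta$, Claim~\ref{exist} gives a subtree $C_\zeta$ of size
$\sigma$ and a tame sequence $\langle r_{\zeta,\alpha}:\alpha\in
X_\zeta\rangle$ satisfying (a) and (b), with some function $t_\zeta$ in place
of $t$. Let its labelled nodes be $s^\alpha_{\zeta,i}$ $(i<k_\zeta)$ and its
limits $x_{\zeta,i}$. Call a high index $i$ \emph{relevant} if $\ell=1$ or its
nodes lie in $S^0$. The limits of relevant indices come from a set of size
$\mu_\ell$, and $2^\sigma<\mu_\ell$. So for $\mu_\ell^+$ many $\zeta$ the
following are the same: $t_\zeta$, $X_\zeta$, $k_\zeta$, the set of relevant
indices, and the limit $x_{\zeta,i}$ of each relevant $i$.

Among these $\zeta$ we find $(2^\sigma)^+$ for which the $C_\zeta$ form a
$\Delta$-system. Enumerate each $C_\zeta$ in type $\sigma$. There are at most
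$2^\sigma$ possibilities for the resulting description of the tree $C_\zeta$,
its parts, the elements of the root of the system, the conditions
$r_{\zeta,\alpha}$ and the nodes $s^\alpha_{\zeta,i}$. Two indices $\xi\ne\eta$
with the same description satisfy (c), with
$\pi(s^\alpha_{\eta,i})=s^\alpha_{\xi,i}$.

The union of $\pi$ and the identity on $C_\xi$ is a homomorphism sending
$d_\alpha$ onto $r_{\xi,\alpha}$. By \ref{fold}(1), $d_\alpha$ is a condition,
and this homomorphism sends $\approx_{d_\alpha}$ into
$\approx_{r_{\xi,\alpha}}$. It sends each high node of $d_\alpha$ to a high
node of $r_{\xi,\alpha}$ with the same limit, because all high labels kept in
$r'_{\eta,\alpha}$ are relevant. As $\langle r_{\xi,\alpha}\rangle$ is tame, so
is $\langle d_\alpha\rangle$.\done{twins}

\begin{conclusion}\label{ad}
In $V[G]$, $\ad\aleph_1=\mu_1$.
\end{conclusion}

PROOF: By \ref{lower} we need only the upper bound. Suppose that $p$ forces
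$\dot f_\zeta$ $(\zeta<\mu_1^+)$ to be pairwise eventually different functions
from $\sigma$ to $\sigma$. Apply \ref{twins} with $\ell=1$. Each $d_\alpha$
forces $\dot f_\xi(\alpha)=\dot f_\eta(\alpha)$. By \ref{compat}, some
$d_\beta\supseteq p$ forces this equality for unboundedly many $\alpha$, a
contradiction.\done{ad}

For cuts we must show that the branches of $S^1$ do not contribute. If two
sequences follow different branches of $S^1$, their union need not be tame, so
the last argument does not apply. We use the order to compare them one at a
time.

\begin{claim}\label{cuts}
In $V[G]$, a linear order of size $\aleph_1$ has at most $\mu_0$ cuts of
cofinality $\omega_1$.
\end{claim}

PROOF: Suppose $p$ forces that $\prec$ is a linear order on $\sigma$, that
$\dot K_\zeta$ $(\zeta<\mu_0^+)$ are distinct cuts, and that
$\dot f_\zeta:\sigma\to\sigma$ is $\prec$-increasing and cofinal in
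$\dot K_\zeta$. For $a,b<\sigma$ fix a maximal antichain $M_{a,b}$ of
conditions deciding ``$a\prec b$''. By the chain condition there is a subtree
$C^*\supseteq A(p)$ of size $\sigma$ containing the nodes of all members of
these antichains. Apply \ref{twins} with $\ell=0$, and take $\beta$ as in
\ref{compat} for $\langle d_\alpha\rangle$.

One of the cuts $\dot K_\xi,\dot K_\eta$ is forced to be larger than the other
by an extension of $d_\beta$. So there are $q\supseteq d_\beta$, ordinals
$a,\alpha_0<\sigma$, and an ordering $\zeta,\zeta'$ of $\xi,\eta$, such that
$q$ forces $\dot f_\zeta(\alpha_0)=a\notin\dot K_{\zeta'}$. Choose
$\alpha\in X$ above $\alpha_0$ and $\hgt(q)$ such that $q\cup d_\alpha\in\PP$
and
\begin{enumerate}
\item[$\otimes$] $(u,v,\alpha)\in r_{\eta,\alpha}$ whenever
$u,v\in A(q)\cap C_\eta$ are incomparable.
\end{enumerate}
This is possible by \ref{compat} and \ref{twins}(b). Choose
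$e\in M_{a,t(\alpha)}$ compatible with $q\cup d_\alpha$. Then
$e\cup q\cup r_{\xi,\alpha}$ is a condition.

We claim that $e\cup q\cup r_{\eta,\alpha}$ is a condition too. The set
$e\cup r_{\eta,\alpha}$ is consistent by \ref{fold}(1), since $\pi$ fixes the
nodes of $e$ and sends this set onto $e\cup r_{\xi,\alpha}$. Suppose that in
$e\cup q\cup r_{\eta,\alpha}$ a pair $s,s'$ violates a promise $(u,v,\delta)$.
As $e\cup q\cup r'_{\eta,\alpha}$ is consistent, the violation uses a high
label of $r_{\eta,\alpha}$ on $S^1$. So $s,s'$ are linked nodes of $S^1$ of
length $\ge\alpha$. Since $\alpha>\hgt(q)$, they are linked by
$e\cup r_{\eta,\alpha}$. Hence the promise is from $q$, and $s,s'$, and
therefore $u,v$, lie in $C_\eta$. By $\otimes$ the pair also violates
$(u,v,\alpha)\in r_{\eta,\alpha}$. This contradicts the consistency of
$e\cup r_{\eta,\alpha}$, and the claim is proved.

Now $e\cup q\cup r_{\zeta,\alpha}$ forces
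$a=\dot f_\zeta(\alpha_0)\prec\dot f_\zeta(\alpha)=t(\alpha)$. On the other
hand, $e\cup q\cup r_{\zeta',\alpha}$ forces $t(\alpha)\in\dot K_{\zeta'}$,
hence $t(\alpha)\prec a$. But $e$ decides ``$a\prec t(\alpha)$'', a
contradiction.\done{cuts}

\begin{continuation}\label{rest} {\bf (of the proof of Theorem \ref{main})}
\end{continuation}
Clauses (1) and (3) are \ref{arith} and \ref{ad}. By \ref{lower} and
\ref{zfc}(1), the lexicographic order of a Kurepa tree has at least $\mu_0$
cuts. It remains to show that in $V[G]$ a linear order $I$ on a cardinal
$\kappa$, where $\sigma\le\kappa<\chi$, has at most $\mu_0$ cuts. We count them
by cofinality.

There are at most $\kappa^{\aleph_0}=\chi$ cuts of countable cofinality.

Let $K$ be a cut of cofinality $\omega_1$. By the chain condition, a cofinal
subset of $K$ is contained in some $Y\subseteq\kappa$ from $V$ of size
$\sigma$. Then $K\cap Y$ is a cut of $I\rest Y$ of cofinality $\omega_1$, and
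it determines $K$. There are $(\kappa^\sigma)^V<\chi$ such sets $Y$. So by
\ref{cuts} there are at most $\mu_0$ such cuts.

Finally let $\tau$ be regular, $\sigma<\tau\le\kappa$. We use an argument from
[Ba]. Suppose that there are more than $(2^\kappa)^V$ cuts of cofinality
$\tau$. By \ref{zfc}(2), some $p$ forces that $\dot f_\xi:\tau\to\kappa$, for
$\xi<((2^\kappa)^+)^V$, are pairwise eventually different. By the chain
condition, for $\xi<\eta$ there is $b(\xi,\eta)<\tau$ such that $p$ forces
$\dot f_\xi,\dot f_\eta$ to differ at every point from $b(\xi,\eta)$ on. By the
Erd\H os--Rado theorem in $V$, $b$ has a constant value on the pairs from a set
of size $\kappa^+$. Evaluating the functions at that value gives an injection
of $\kappa^+$ into $\kappa$, which is impossible. As $(2^\kappa)^V<\chi$, these
cofinalities contribute fewer than $\chi$ cuts in all.\done{main}

The first consequence needs only one measurable cardinal. It has the cardinal
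arithmetic of Mitchell's model, and shows that a large almost disjoint family
does not yield a linear order with as many cuts.

\begin{conclusion}\label{one}
If a measurable cardinal is consistent, then so is
\[2^{\aleph_0}=\ded\aleph_1=\aleph_{\omega_1}<\aleph_{\omega_1+1}=
\ad\aleph_1=2^{\aleph_1}.\]
\end{conclusion}

PROOF: Assume GCH and that $\sigma$ is measurable. Apply Theorem~\ref{main}
with $\chi=\mu_0=\sigma^{+\sigma}$ and $\mu_1=\chi^+$.\done{one}

\begin{conclusion}\label{final} {\rm({\bf Main})}
Assume GCH, $\sigma$ is measurable and $\chi>\sigma$ is supercompact. Let
$\chi\le\mu_0\le\mu_1\le\nu$ be any cardinals with $\cf\nu>\chi$.
\begin{enumerate}
\item In some forcing extension preserving the cardinals $\ge\chi$,
\[2^{\aleph_0}=\chi,\qquad\ded\aleph_1=\mu_0,\qquad\ad\aleph_1=\mu_1,\qquad
2^{\aleph_1}=\nu.\]
Moreover $\ded\kappa=\mu_0$ and $2^\kappa=\nu$ for every uncountable
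$\kappa<2^{\aleph_0}$.
\item If $\mu_0=\chi^{+\omega}$ and $\nu\ge\chi^{+\omega+2}$, then in this
extension, for $\kappa=\aleph_1$ and for every other uncountable
$\kappa<2^{\aleph_0}$,
\[\kappa<\kappa^{\aleph_0}<\ded\kappa<(\ded\kappa)^{\aleph_0}<2^\kappa.\]
\end{enumerate}
\end{conclusion}

PROOF: (1) We first force three times, adding no subsets of $\sigma$. Laver's
forcing [La], started above $\sigma$, has size $\chi$ and makes the
supercompactness of $\chi$ indestructible under $\chi$-directed closed forcing.
Adding $\nu$ Cohen subsets of $\chi$ then gives $2^\chi=\nu$, and $\chi$ stays
supercompact. Now Magidor's forcing [Ma], with its generic sequence starting
above $\sigma$, makes $\cf\chi=\sigma$. It is $\chi^+$-c.c., preserves
cardinals and the value of $2^\chi$, and leaves $\chi$ strong limit. In the
resulting model the assumptions of Theorem~\ref{main} hold, and we force with
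$\PP$.

(2) All four steps are $\chi^+$-c.c. So every countable subset of $\mu_0$ in
the final model is contained in a subset of $\mu_0$ of size $\chi$ from the
original model. By GCH there are $\mu_0^+$ such sets, and each of them has
$\chi^{\aleph_0}=\chi$ countable subsets. With K\"onig's lemma this gives
$\mu_0^{\aleph_0}=\mu_0^+<\nu$.\done{final}

\begin{concluding}
\begin{enumerate}
\item For fixed $\nu$, the models of \ref{final}(1) have the same cardinals and
the same continuum function, by \ref{main}(1). In them $\ded\aleph_1$ takes
every value allowed by \ref{zfc}(3). In \ref{final}(2), Keisler's functions
take five different values at $\aleph_1$, so Keisler's question and that of
{\rm[CKS]} have positive answers at the least possible cardinal. Six values
cannot occur at one cardinal, as $\kappa<2^{\aleph_0}$ implies
$\kappa^{\aleph_0}=2^{\aleph_0}$.
\item By \ref{zfc}(4), large cardinals are needed for
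$2^{\aleph_0}<\ded\aleph_1<2^{\aleph_1}$. We have not determined the exact
consistency strength, nor whether the measurable cardinal is needed in
\ref{one}.
\item Kurepa trees have been forced with finite conditions and models as side
conditions, for instance in {\rm[Kr]} and {\rm[KT]}. Our promises play the role
of such side conditions. Replacing a model by an ordinal and a small set of
coordinates, subject to a size restriction, is an idea found in Asper\'o's
forcing for adding many clubs {\rm[As]}. Here the coordinates are nodes rather
than branches, which is what keeps the continuum at $\chi$.
\end{enumerate}
\end{concluding}

\end{document}
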